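\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\title{Rates of presence in confined fragmentations:\\ a proof without the spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a conservative homogeneous fragmentation, keep at time $t$ only the
fragments whose ancestors had size between $a\e^{-vs}$ and $b\e^{-vs}$ at all
times $s\le t$. In the subcritical case, Krell and Rouault found the exponential
rate of decay of the probability that some fragment is kept. They used a change
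of probability and a spine decomposition. We derive their theorem from a first
moment formula and a one-line induction over integer times. The only
fluctuation identity required is the classical two-sided exit formula, and the
absolute continuity assumption of the original statement can be dropped.
\end{abstract}

\noindent{\bf A.M.S. Classification.} 60J80, 60G51.

\section{Introduction and main results}

A homogeneous interval fragmentation is a decreasing family
$F=(F(t))_{t\ge0}$ of random open subsets of $F(0)=(0,1)$. Its connected
components, the \emph{fragments}, break up independently, each one as a rescaled
copy of the whole interval; see \cite{Ba,BeBook}. Throughout, $F$ is
conservative: $F(t)$ has Lebesgue measure $1$. The law of $F$ is then given by a
dislocation measure $\nu$ on the open subsets $U\neq(0,1)$ of $(0,1)$. If
$u_1\ge u_2\ge\cdots$ are the lengths of the components of $U$, then
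$\int(1-u_1)\,\nu(\dd U)<\infty$, and $\sum_j u_j=1$ for $\nu$-almost every $U$.
We exclude the trivial case $\nu=0$.

A Galton--Watson process with mean $m<1$ is alive at generation $n$ with
probability $m^{n+o(n)}$. In other words, Markov's inequality gives the right
exponential order. The same phenomenon occurs for the presence of a fragment of
abnormally large size at time $t$, as shown by Bertoin and Rouault \cite{BR04}.
We are concerned with the \emph{confined} model, where the whole history of the
fragment is constrained.

Fix $v>0$ and $0<a<1<b$. If $I$ is a fragment of $F(t)$ and $s\le t$, let $I(s)$
be its ancestor at time $s$, that is, the fragment of $F(s)$ containing $I$. Set
\[
G_{v,a,b}(t)=\bigl\{I\text{ fragment of }F(t):\
a\e^{-vs}<|I(s)|<b\e^{-vs}\ \text{ for all }s\le t\bigr\}.
\]
The behavior of this set depends on a parameter $\rho=\rho(v;a,b)\in(0,\infty]$,
defined in (\ref{rho}) below. Earlier work imposes the following condition,
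under which $\rho$ is finite.

\medskip
\noindent{\bf Assumption A.} The absolutely continuous part of the image of $\nu$
under $U\mapsto u_1$ gives infinite mass to $(1-\varepsilon,1]$ for every
$\varepsilon>0$.
\medskip

Under this assumption, Krell \cite{Kr} proved that if $v>\rho$, the cardinality
of $G_{v,a,b}(t)$ grows at exponential rate $v-\rho$, almost surely on the event
that it never vanishes. The case $v<\rho$ is the object of the main theorem of
Krell and Rouault \cite[Theorem 1.2]{KR}. They prove the following statement
under Assumption A. We prove it for every $\nu$.

\begin{theo}\label{main}
If $v<\rho(v;a,b)$, then
\[
\lim_{t\to\infty}t^{-1}\log\PP\bigl(G_{v,a,b}(t)\neq\emptyset\bigr)
=v-\rho(v;a,b),
\]
where the right-hand side is $-\infty$ if $\rho(v;a,b)=\infty$.
\end{theo}

The substance of the theorem is the lower bound. It comes from an inequality
which is valid whatever the sign of $v-\rho$.

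\begin{prop}\label{lower}
Suppose that $\rho<\infty$ and put $m=\e^{v-\rho}$. There is a constant $K>0$
such that, for every integer $n\ge0$,
\[
\PP\bigl(G_{v,a,b}(n)\neq\emptyset\bigr)\ \ge\
\frac{K\,m^n}{1+\sum_{k=0}^{n-1}m^k}\,.
\]
\end{prop}

We now compare the two methods. In \cite{KR}, the lower bound rests on the second
moment of an additive martingale. To estimate it, the fragmentation is lifted to
a partition-valued process, the probability is tilted, and the martingale is
decomposed along a spine. The spine is handled by the ergodic theory of confined
L\'evy processes \cite{Be97,La}, and the other fragments are sorted by the time
at which they left it. The upper bound uses the continuity of $\rho$ in $(a,b)$.

None of these steps is needed here. We give each fragment a weight. After one
unit of time, the total weight is multiplied by $m$ on average, and it is at most
$1$ because the lengths add up to $1$. These two facts allow us to bound the
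presence probability from below by a multiple of the weight, by induction on
time. The whole induction is the display (\ref{step}).

Several ingredients are borrowed. The weight is the one in the additive
martingale of \cite{Kr,KR}. Conservation of mass over a unit of time is already
used at the end of the proof of Lemma 4.2 in \cite{KR}, and the observation of a
fragmentation at discrete times is the method of \cite{BR05}. The induction adapts
the classical comparison of a Galton--Watson process with a linear fractional
one; see Agresti \cite{Ag}, and Kersting \cite{Ke} for a recent form. There is
also a general theory of survival probabilities for subcritical branching Markov
processes \cite{AH,HKMPR}. It assumes a uniform Perron--Frobenius asymptotic for
the mean semigroup, whereas our induction needs only a positive eigenfunction.

Section 2 states what we use about fragmentations and L\'evy processes. Section 3
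introduces the weight, and Section 4 proves Theorem \ref{main} and Proposition
\ref{lower}. Section 5 proves the one-particle estimate stated in Section 2. Under
Assumption A this estimate is part of a theorem of Bertoin \cite{Be97}, which
\cite{KR} quotes. Thus Sections 3 and 4 alone replace the argument of \cite{KR},
while Section 5 removes the need for both that quotation and Assumption A.

\section{Background on fragmentations and L\'evy processes}

\subsection{Interval fragmentations}

We rely on two basic properties of $F$; see \cite{Ba,Be01,BeBook}.

\smallskip
$\bullet$ \emph{Branching.} Conditionally on $(F(s))_{s\le1}$, the processes
$(F(1+s)\cap I)_{s\ge0}$, where $I$ ranges over the fragments of $F(1)$, are
independent. Each of them, mapped affinely from $I$ to $(0,1)$, has the law
of~$F$.

\smallskip
$\bullet$ \emph{The tagged fragment.} Let $V$ be uniform on $(0,1)$ and
independent of $F$, and let $\e^{-\xi(t)}$ be the length of the fragment of $F(t)$
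containing $V$. Then $\xi$ is a subordinator without drift or killing. Its L\'evy
measure $L\ne0$ and its Laplace exponent $\kappa$ are given by
\[
\kappa(\lambda)=\int_{(0,\infty)}(1-\e^{-\lambda y})\,L(\dd y)
=\int\Bigl(1-\sum_j u_j^{\lambda+1}\Bigr)\nu(\dd U),\qquad\lambda\ge0 .
\]

\subsection{L\'evy processes}

Let $\bP_x$ be the law of
\[
Y_t=x+vt-\xi(t),\qquad t\ge0 .
\]
This L\'evy process has no positive jumps, and its Laplace exponent is
$\psi(\lambda)=v\lambda-\kappa(\lambda)$. The following facts on its scale
functions are in \cite[Chapter 8]{Ky}. There is a unique continuous increasing
function $W$ on $[0,\infty)$ whose Laplace transform is $1/\psi(\lambda)$ for
large $\lambda$. Since $Y$ has bounded variation and drift $v$, we have
$W(0)=1/v$. The convolution powers of $W$ satisfy
$W^{*(k+1)}(x)\le W(x)^{k+1}x^k/k!$, so the series
\[
W^{(q)}(x)=\sum_{k\ge0}q^k\,W^{*(k+1)}(x)
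\]
converges locally uniformly in $(q,x)\in\mathbb C\times[0,\infty)$. Its sum is
jointly continuous and entire in $q$, and $W^{(q)}(0)=1/v$ for all $q$.

We use the two-sided exit formula in the following form
(\cite[Theorem 8.1]{Ky} or \cite[Theorem 1.2]{KKR}).

\begin{theo}\label{exit}
Let $\tau_y^+=\inf\{t>0:Y_t>y\}$ and $\tau_y^-=\inf\{t>0:Y_t<y\}$. For $q\ge0$
and $0<x<\gamma$,
\[
\bE_x\bigl[\e^{-q\tau_\gamma^+};\ \tau_\gamma^+<\tau_0^-\bigr]
=\frac{W^{(q)}(x)}{W^{(q)}(\gamma)}\,.
\]
\end{theo}

Write $T_\gamma=\inf\{t\ge0:Y_t\notin(0,\gamma)\}$. As in \cite{Kr,KR}, set
\begin{equation}\label{rho}
\beta=\log(b/a),\qquad T=T_\beta,\qquad
\rho=\inf\{q\ge0:\ W^{(-q)}(\beta)=0\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{prop}\label{levy}
Let $x\in(0,\beta)$.
\begin{enumerate}
\item If $0\le q<\rho$, then $\sup_{t\ge0}\e^{qt}\,\bP_x(T>t)<\infty$.
\item If $\rho<\infty$ and $h=W^{(-\rho)}$, then $h(x)>0$ and
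\[
\bE_x[h(Y_t);\ T>t]=\e^{-\rho t}h(x),\qquad t\ge0 .
\]
\end{enumerate}
\end{prop}

When the marginals of $Y$ are absolutely continuous, as they are under Assumption
A, this is contained in \cite[Theorem 2]{Be97}. Related results for more general
processes with one-sided jumps are in \cite{NY}. In Section~5 we deduce the
proposition directly from Theorem \ref{exit}.

\section{Good fragments and their mean behavior}

\subsection{The first moment}

For the induction we must let the starting point vary. Given $x\in(0,\beta)$,
define the \emph{position} of a fragment $I$ of $F(t)$ by
\[
y_t(I)=x+vt+\log|I| .
\]
Call $I$ \emph{good} if $y_s(I(s))\in(0,\beta)$ for all $s\le t$. Let $G_x(t)$ be
the set of good fragments of $F(t)$, and put
\[
p_t(x)=\PP\bigl(G_x(t)\ne\emptyset\bigr).
\]
Then $G_{v,a,b}(t)=G_{x_0}(t)$ for $x_0=-\log a$. The ancestors of a good fragment
are good, so $p_t(x)$ is nonincreasing in $t$.

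Given $F$, the point $V$ falls in a fragment $I$ of $F(t)$ with probability
$|I|=\e^{y_t(I)-x-vt}$. The fragment containing $V$ has position $Y_t$, and it is
good exactly when $T>t$. Hence, for every Borel function $f\ge0$ on $(0,\beta)$,
we have the usual many-to-one formula
\begin{equation}\label{mto}
\EE\sum_{I\in G_x(t)}\e^{y_t(I)}f\bigl(y_t(I)\bigr)
=\e^{x+vt}\,\bE_x\bigl[f(Y_t);\ T>t\bigr].
\end{equation}

\subsection{The weight}

Suppose that $\rho<\infty$, and recall that $m=\e^{v-\rho}$ and $h=W^{(-\rho)}$.
For $x,y\in(0,\beta)$, define the weight of the position $y$ and the total weight
at time $1$ by
\[
g(y)=\e^{y-\beta-v}\,\frac{h(y)}{\max_{[0,\beta]}h}\,,\qquad
Z_x=\sum_{I\in G_x(1)}g\bigl(y_1(I)\bigr).
\]

\begin{lem}\label{weight}
For every $x\in(0,\beta)$,
\[
0<g(x)\le1,\qquad 0\le Z_x\le1,\qquad \EE Z_x=m\,g(x).
\]
\end{lem}

\begin{proof}
Proposition \ref{levy}.2 gives $0<g(y)\le\e^{y-\beta-v}\le1$ on $(0,\beta)$. In
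particular $g(y_1(I))\le\e^{x-\beta}|I|\le|I|$ for $I\in G_x(1)$. The fragments
are disjoint, so $Z_x\le1$. Finally, for $t=1$ and $f=h$, the right-hand side of
(\ref{mto}) equals $m\,\e^xh(x)$ by Proposition \ref{levy}.2. Multiplying by
$\e^{-\beta-v}/\max_{[0,\beta]}h$ gives $\EE Z_x=m\,g(x)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

$\bullet$ \emph{Upper bound.} Good fragments have positive positions, so
(\ref{mto}) with $f=1$ gives
\begin{equation}\label{upper}
p_t(x_0)\le\e^{x_0+vt}\,\bP_{x_0}(T>t).
\end{equation}
By Proposition \ref{levy}.1, $\limsup_{t\to\infty}t^{-1}\log p_t(x_0)\le v-q$ for
every $q\in[0,\rho)$. Let $q\uparrow\rho$. If $\rho=\infty$, this ends the proof.

\smallskip
$\bullet$ \emph{Lower bound.} Let $v<\rho<\infty$, so that $0<m<1$. Proposition
\ref{lower} with $n=\lceil t\rceil$ gives
\[
p_t(x_0)\ \ge\ p_n(x_0)\ \ge\ \frac{K\,m^{t+1}}{1+(1-m)^{-1}}\,.
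\]
Therefore $\liminf_{t\to\infty}t^{-1}\log p_t(x_0)\ge\log m=v-\rho$. \qed

\subsection{Proof of Proposition \ref{lower}}

Define $s_0=1$ and $s_{n+1}=(s_n+1)/m$, so that $m^ns_n=1+\sum_{k=0}^{n-1}m^k$. We
show by induction on $n$ that
\begin{equation}\label{claim}
p_n(x)\ge g(x)/s_n\qquad\text{for all }x\in(0,\beta).
\end{equation}
The proposition follows with $K=g(x_0)$.

For $n=0$ we have $p_0=1\ge g$. Assume (\ref{claim}) for some $n$. If $I$ is a
fragment of $F(1)$ and $J\subset I$ is a fragment of $F(1+s)$, then
\[
y_{1+s}(J)=y_1(I)+vs+\log(|J|/|I|).
\]
So by the branching property, given $(F(s))_{s\le1}$, each $I\in G_x(1)$ contains
a member of $G_x(n+1)$ with probability $p_n(y_1(I))$, independently of the
others. Thus
\[
p_{n+1}(x)=\EE\Bigl[1-\prod_{I\in G_x(1)}\bigl(1-p_n(y_1(I))\bigr)\Bigr].
\]
By (\ref{claim}) and $1-u\le\e^{-u}$, the product is at most $\e^{-Z_x/s_n}$.
Using $\e^{-u}\le1/(1+u)$ for $u\ge0$, and then Lemma \ref{weight}, we get
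\begin{equation}\label{step}
p_{n+1}(x)\ \ge\ \EE\bigl[1-\e^{-Z_x/s_n}\bigr]
\ \ge\ \EE\,\frac{Z_x}{s_n+Z_x}
\ \ge\ \frac{m\,g(x)}{s_n+1}\ =\ \frac{g(x)}{s_{n+1}}\,.
\end{equation}
This completes the induction. \qed

\begin{rem}
Proposition \ref{lower} also applies in the two other regimes. If $v=\rho$, it
gives $\PP(G_{v,a,b}(n)\ne\emptyset)\ge K/(n+1)$. If $v>\rho$, letting
$n\to\infty$ shows that $G_{v,a,b}(t)$ stays nonempty forever with probability at
least $K(m-1)$. Under Assumption A, the positivity of this last probability is
known from \cite{Kr,KR}.
\end{rem}

\section{Exit from an interval}

\noindent{\it Proof of Proposition \ref{levy}.}
Following an idea of Bertoin \cite{Be97}, we continue the exit formula
analytically to negative values of its parameter. We write $w_q=W^{(-q)}$.

\smallskip
$\bullet$ \emph{An identity at fixed time.} Let $0<x<\gamma$ and $q\ge0$, and let
$A_\gamma=\{T_\gamma<\infty,\ Y_{T_\gamma}=\gamma\}$. Take
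$0<\varepsilon<\min(x,\gamma-x)$. If $\tau_\gamma^+<\tau_\varepsilon^-$, then
$A_\gamma$ occurs and $T_\gamma\le\tau^+_\gamma$, because $Y$ has no positive
jumps. If $A_\gamma$ occurs, then
$\tau^+_{\gamma-\varepsilon}\le T_\gamma<\tau_0^-$. So Theorem \ref{exit} and
translation invariance give
\[
\frac{W^{(q)}(x-\varepsilon)}{W^{(q)}(\gamma-\varepsilon)}
\le\bE_x\bigl[\e^{-qT_\gamma};A_\gamma\bigr]
\le\frac{W^{(q)}(x)}{W^{(q)}(\gamma-\varepsilon)}\,.
\]
Letting $\varepsilon\downarrow0$, we obtain
$W^{(q)}(x)=W^{(q)}(\gamma)\,\bE_x[\e^{-qT_\gamma};A_\gamma]$. Split this
expectation according to whether $T_\gamma\le t$ or $T_\gamma>t$, and apply the
Markov property at time $t$ in the second case. After changing $q$ into $-q$, the
result is
\begin{equation}\label{id}
w_q(x)=w_q(\gamma)\,\bE_x\bigl[\e^{qT_\gamma};\ A_\gamma,\ T_\gamma\le t\bigr]
+\e^{qt}\,\bE_x\bigl[w_q(Y_t);\ T_\gamma>t\bigr]
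\end{equation}
for $q\le0$. In the first expectation $T_\gamma\le t$, and in the second
$Y_t\in(0,\gamma)$. Both integrands are thus entire in $q$, and uniformly bounded
when $q$ stays in a compact set. So both sides of (\ref{id}) are entire, and
(\ref{id}) holds for every real $q$.

\smallskip
$\bullet$ \emph{The first zero appears at $\beta$.} Let
\[
r=\inf\{q\ge0:\ w_q\text{ has a zero in }[0,\beta]\}\ \le\ \rho .
\]
Since $w_q(0)=1/v$, we have $w_q>0$ on $[0,\beta]$ for $0\le q<r$. If $r=\infty$,
then $r=\rho$. Suppose that $r<\infty$. By compactness and joint continuity,
$w_r$ has a smallest zero $z\in(0,\beta]$. As $w_0=W>0$, we have $r>0$, and
letting $q\uparrow r$ shows that $w_r\ge0$ on $[0,\beta]$. We claim that
$z=\beta$.

Apply (\ref{id}) with $q=r$, $\gamma=z$, $x=z/2$ and $t=z/v$. The left-hand side
is positive and the first term on the right vanishes, so
$\bP_{z/2}(T_z>z/v)>0$. A path with drift $v$ can stay in $(0,z)$ that long only
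by making a jump, necessarily of size less than $z$. Hence $L([c,d])>0$ for some
$0<c<d<z$. It follows that
\[
\PP\bigl(c\le\xi(t)<z\bigr)>0\qquad\text{for all small }t>0 .
\]
Indeed, it suffices that $\xi$ has exactly one jump with size in $[c,d]$ up to
time $t$ and that, independently, its other jumps add up to less than $z-d$.

If $z<\beta$, choose such a $t$ with $vt<\min(c,\beta-z)$. On the event above, the
process $Y$ started from $z$ stays in $(0,\beta)$ up to time $t$ and ends in
$(0,z)$, where $w_r>0$. Then (\ref{id}) with $\gamma=\beta$ gives
\[
0=w_r(z)\ \ge\ \e^{rt}\,\bE_z[w_r(Y_t);\ T>t]\ >\ 0,
\]
a contradiction. So $z=\beta$. This shows that $r=\rho$, that $w_\rho(\beta)=0$,
and that $w_\rho>0$ on $[0,\beta)$.

\smallskip
$\bullet$ \emph{Conclusion.} Take $\gamma=\beta$ in (\ref{id}). If $0\le q<\rho$,
then $\min_{[0,\beta]}w_q>0$ and
\[
w_q(x)\ \ge\ \e^{qt}\,\bP_x(T>t)\,\min_{[0,\beta]}w_q ,
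\]
which is point 1. If $q=\rho<\infty$, the first term on the right of (\ref{id})
vanishes, and we obtain point 2. \qed

\end{document}
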